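\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\oB{\overline B}
\def\oG{\overline G}
\def\oF{\overline F}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\large\bf
Necessary and sufficient conditions for uniform\\
subexponential asymptotics of the maxima\\
of compound renewal and L\'evy processes}

\begin{abstract}\noindent
Let $M_t$ be the maximum over $[0,t]$ of a compound renewal process with a
linear component, or of a L\'evy process, with negative mean drift.
The single big jump approximation to $\P\{M_t>x\}$ is known to be uniform in
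$t>0$ if the jumps are strong subexponential and, for a positive linear
component, the renewal intervals have a negligible tail.
We find the exact conditions, with no prior assumption on the tails:
the jump distribution must belong to the class $\cS_*$, and the renewal
intervals must satisfy an averaged tail condition.
Both conditions are shown to be strictly weaker than the known ones.
We also find the asymptotics, for all horizons, when jumps and intervals
both have distributions in $\cS_*$ and their tails are otherwise unrelated.
One big jump and one long interval may then act together.
\\[2mm]
{\it Keywords}: compound renewal process, L\'evy process, finite time horizon,
strongly subexponential distribution, uniform asymptotics, ruin probability.

{\it AMS subject classification}: 60F10, 60G51, 60K05
\end{abstract}

\section{Introduction}

We write $\oF(x)=F(x,\infty)$ for the tail of a measure $F$ on $\R$.
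A distribution $B$ on $\R^+$ with unbounded support is {\it long-tailed} if
$\oB(x+1)\sim\oB(x)$, and {\it subexponential} ($B\in\cS$) if
$\overline{B*B}(x)\sim2\oB(x)$, as $x\to\infty$.
The following facts can be found in Foss et al. (2013, Ch.~3).
The class $\cS$ consists of long-tailed distributions and is closed under tail
equivalence. If $Y,Y_1,Y_2,\ldots$ are i.i.d.\ and $Y^+$ has distribution
$B\in\cS$, then $S_n:=Y_1+\ldots+Y_n$ satisfies $\P\{S_n>x\}\sim n\oB(x)$.
Moreover, for every $\delta>0$, {\it Kesten's bound}
$\overline{B^{*n}}(x)\le C_\delta(1+\delta)^n\oB(x)$ holds for all $n$ and $x$.

Let $B$ have a finite mean. For $0<v\le\infty$ define the distribution $B_v$ by
$$
I_v(x):=\int_x^{x+v}\oB(y)dy,\qquad \oB_v(x):=\min(1,I_v(x)),\quad x\ge0,
$$
so that $B_\infty$ is the integrated tail distribution.
Two classes with similar names have to be distinguished.
Kl\"uppelberg's (1988) class $\cS^*$ of {\it strong subexponential}
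distributions is defined by
$$
\int_0^x\oB(x-y)\oB(y)dy\sim2I_\infty(0)\oB(x)\quad\mbox{as }x\to\infty.
$$
Korshunov's (2002) class $\cS_*$ of {\it strongly subexponential}
distributions is defined by
$$
\overline{B_v*B_v}(x)\sim2\oB_v(x)
\quad\mbox{as }x\to\infty\mbox{ uniformly in }v\ge1.
$$
By Denisov et al. (2004, Lemma 9), $\cS^*\subset\cS_*$.

For a random walk with $b=\E Y<0$ and $B\in\cS_*$, Korshunov (2002) proved that
\begin{equation}\label{walk}
\P\Bigl\{\max_{k\le n}S_k>x\Bigr\}\sim\frac1{|b|}\int_x^{x+n|b|}\oB(y)dy
\quad\mbox{uniformly in }n\ge1.
\end{equation}
Korshunov (2018) obtained the analogues of \eqref{walk} for compound renewal
processes with linear drift and for L\'evy processes. He assumed that
$B\in\cS^*$ and, if the linear drift is positive, that the tail of the renewal
intervals is negligible. Under the same assumptions, Foss et al. (2024) treated
random horizons that do not depend on the future increments.
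Converse results are available for two other kinds of horizon.
For $n=\infty$, the relation \eqref{walk} requires $B_\infty\in\cS$;
see Korshunov (1997). If $B$ is long-tailed and
$\sigma=\min\{n\ge1:S_n\le0\}$, then
$\P\{\max_{k\le\sigma}S_k>x\}\sim\E\sigma\,\oB(x)$ requires $B\in\cS^*$;
see Foss and Zachary (2003).

In this paper we determine exactly when the asymptotics are uniform over
deterministic horizons. This is done for compound renewal processes, and so for
random walks, in Section \ref{sec:renewal} (Theorem \ref{thm:main}).
Section \ref{sec:long} deals with the case of heavy-tailed renewal intervals,
which was left open by Korshunov (2018); see Theorem \ref{thm:long}.
The criterion for L\'evy processes is Theorem \ref{thm:Levy} in Section
\ref{sec:Levy}. The examples of Section \ref{sec:examples} show that our
conditions are strictly weaker than the earlier ones, and that validity for each
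fixed horizon does not imply uniformity. Section \ref{sec:risk} concerns ruin
probabilities. Further references follow the statements of the theorems.

\section{Criterion for compound renewal process}\label{sec:renewal}

Let $\tau,\tau_1,\tau_2,\ldots$ be positive i.i.d.\ random variables with finite
mean $\mu=1/\lambda$. Put $T_n=\tau_1+\ldots+\tau_n$ and
$N_t=\max\{n:T_n\le t\}$. Let the jumps $Y_i$ be independent of the $\tau_i$ and
have finite mean $b$. For a real $c$, consider
$$
X_t=S_{N_t}+ct,\qquad M_t=\sup_{s\le t}X_s.
$$
We assume throughout that $a:=b+c/\lambda<0$ and write $\alpha=|a|$.
Let $B$ be the distribution of $Y^+$, supposed to have unbounded support,
and let $G$ be the distribution of $c\tau$.

\begin{Theorem}\label{thm:main}
The relation
\begin{equation}\label{U}
\P\{M_t>x\}\sim\frac1{|a|}\int_x^{x+|a|\E N_t}\oB(y)dy\quad\mbox{as }x\to\infty
\end{equation}
holds uniformly in all $t>0$ with $\E N_t>0$ if and only if $B\in\cS_*$ and
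\begin{equation}\label{C}
\int_x^{2x}\oG(y)dy=o\Bigl(\int_x^{2x}\oB(y)dy\Bigr)\quad\mbox{as }x\to\infty.
\end{equation}
\end{Theorem}

The condition \eqref{C} is void for $c\le0$. In particular, taking $c=0$ and
$\tau=1$, we see that \eqref{walk} is equivalent to $B\in\cS_*$.

Korshunov (2018) proved \eqref{U} for $B\in\cS^*$ and $\oG(x)=o(\oB(x))$.
By Theorem \ref{thm:examples} below, neither assumption is necessary.
If $\oB(x)=O(\oB(2x))$, however, then \eqref{C} is equivalent to
$\oG(x)=o(\oB(x))$, because $x\oG(2x)\le\int_x^{2x}\oG(y)dy$.
For $c<0$, sufficient conditions of subexponential type have also been given in
risk theory; see Leipus and \v Siaulys (2007) and Wang et al. (2012).
What is new in Theorem \ref{thm:main} is the necessity, and the sufficiency of
\eqref{C}.

We prepare the proof with four lemmas. Since $\oB$ decreases,
\begin{equation}\label{scale}
\min(1,\gamma)I_v(x)\le I_{\gamma v}(x)\le\max(1,\gamma)I_v(x),\quad\gamma>0.
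\end{equation}
If $B$ is long-tailed, then $I_v(x+h)\sim I_v(x)$ uniformly in $v$ for each
fixed $h$, and $\oB(x)=o(I_v(x))$ as $x,v\to\infty$.
For measures $\eta$ and $\nu$ put
$$
\langle\eta,\nu\rangle_{x,h}:=(\eta\otimes\nu)\{(y,y'):y>h,\ y'>h,\ y+y'>x\},
\qquad D_v(x,h):=\langle B_v,B_v\rangle_{x,h}.
$$
The sections of this set are half-lines. Hence $\langle\eta,\nu\rangle_{x,h}$
does not decrease when $\eta$ or $\nu$ is replaced by a measure with a larger
tail on $[h,\infty)$.

\begin{Lemma}\label{lem:criterion}
$B\in\cS_*$ if and only if $B$ is long-tailed and
\begin{equation}\label{D}
\lim_{h\to\infty}\limsup_{x\to\infty}\,\sup_{v\ge1}\frac{D_v(x,h)}{I_v(x)}=0.
\end{equation}
In this case $B\in\cS$. Moreover, if two independent random variables, which may
depend on $v$, have tails at most $(\gamma+o(1))I_v(x)$ and
$(\gamma'+o(1))I_v(x)$ uniformly in $v\ge1$, then their sum has tail at most
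$(\gamma+\gamma'+o(1))I_v(x)$ uniformly in $v\ge1$.
\end{Lemma}

\begin{proof}
If $B\in\cS_*$ then $B_1\in\cS$, and $I_1(x)\le\oB(x)\le I_1(x-1)$ gives
$\oB\sim I_1$. So $B\in\cS$. For any long-tailed $B$ and fixed $h$,
$$
\overline{B_v*B_v}(x)=(2B_v[0,h]+o(1))I_v(x)+D_v(x,h)
$$
uniformly in $v$. Since $B_v[0,h]\ge B_\infty[0,h]\to1$ as $h\to\infty$, the
equivalence follows. Finally, for large $h$ the tail of the sum is at most
$(\gamma+\gamma'+o(1))I_v(x-h)+(\gamma+1)(\gamma'+1)D_v(x,h)$.
\end{proof}

By \eqref{scale}, the range $v\ge1$ may be replaced by $v\ge v_0$ for any
$v_0>0$. The next lemma extends the upper bound in \eqref{walk} to jumps
truncated at a level that depends on the horizon. The stopping time in its proof
is the one used by Zachary (2004) and Foss et al. (2013, Ch.~5).

\begin{Lemma}\label{lem:max}
Let $B\in\cS_*$, let $\kappa>0$, and let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ with
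$\E\xi<-\kappa'<0$. For $K\ge1$ let $\ell_K\in(-\infty,\infty]$ and
$Z_n=\sum_{i\le n}\min(\xi_i,\ell_K)$. Suppose that, for some $\gamma\ge0$,
$$
\sum_{n=0}^{K-1}\P\{\min(\xi,\ell_K)>y+\kappa'n\}\le(\gamma+o(1))I_{\kappa K}(y)
$$
as $y\to\infty$ uniformly in $K$. Then the same uniform bound holds for
$\Phi_K(y):=\P\{\max_{0\le n\le K}Z_n>y\}$.
\end{Lemma}

\begin{proof}
Write $v=\kappa K$ and fix $p\in(0,1/3)$. By the strong law of large numbers
there is an $A>0$ such that $\sigma:=\inf\{n:Z_n>A-\kappa'n\}$ is finite with
probability at most $p$, for all $K$. The measure
$\eta(dw)=\P\{\sigma\le K,Z_\sigma\in dw\}$ has mass at most $p$, and
$$
\overline\eta(y)\le\sum_{n=0}^{K-1}\P\{\min(\xi,\ell_K)>y-A+\kappa'n\}
\le(\gamma+o(1))I_v(y).
$$
For $y>\max(A,2h)$, the strong Markov property yields
$$
\Phi_K(y)\le\int\Phi_K(y-w)\eta(dw)
\le\overline\eta(y-h)+p\Phi_K(y-h)+\int_{(h,y-h]}\Phi_K(y-w)\eta(dw).
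$$
Put $\Psi(h,y)=\sup_K\sup_{h\le w\le y}\Phi_K(w)/I_v(w)$. This is finite because
$I_v\ge I_\kappa$. For large $h$ the last integral is at most
$\Psi(h,y)\langle\eta,B_v\rangle_{y,h}\le\Psi(h,y)(\gamma+1)D_v(y,h)$.
By \eqref{D}, for every large $h$ there is a $y_0$ such that
$$
\Phi_K(y)/I_v(y)\le\gamma+p+3p\Psi(h,y)\quad\mbox{for all }y\ge y_0,\ K\ge1.
$$
Hence $\Psi(h,y)\le\max\{\Psi(h,y_0),(\gamma+p)/(1-3p)\}$, so that
$\Psi(h,\infty)<\infty$. The same inequality now shows that
$\Psi^*=\lim_h\Psi(h,\infty)$ satisfies $\Psi^*\le\gamma+p+3p\Psi^*$.
It remains to let $p\downarrow0$.
\end{proof}

Take $\ell_K=\infty$ and let $\kappa'\uparrow\kappa$. We find that, if
$\E\xi=-\kappa$ and $\P\{\xi>y\}\sim\oB(y)$, then
\begin{equation}\label{walk.upper}
\Phi_K(y)\le(1+o(1))I_{\kappa K}(y)/\kappa\quad\mbox{uniformly in }K\ge1.
\end{equation}

We next describe paths with a prescribed set of big values.
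The letter $C$ will denote positive constants that depend only on $c$ and the
distributions of $Y$ and $\tau$. Fix a small $\eps>0$ and an $A\ge1$.
For a finite set $\Gamma$ of indices let
$$
\cY_\Gamma=\Bigl\{\Bigl|\sum_{i\le n,\,i\notin\Gamma}(Y_i-b)\Bigr|
\le\eps n+A\mbox{ for all }n\Bigr\},
$$
and define $\cT_\Gamma$ in the same way from $\tau_i-\mu$.
Call $Y_i$ {\it big} if $Y_i-b>2(\eps i+A)$, and call $\tau_i$ {\it big} if
$\tau_i-\mu>2(\eps i+A)$. Take $A$ so large that
\begin{equation}\label{A}
\P\{\cY_\emptyset^c\}+\P\{\cT_\emptyset^c\}\le\eps,\qquad
\sum_i\bigl(\P\{Y_i\mbox{ is big}\}+\P\{\tau_i\mbox{ is big}\}\bigr)\le\eps.
\end{equation}
The event $\cY_\Gamma$ is independent of $(Y_i)_{i\in\Gamma}$ and has probability
at least $1-\eps$. On it, no $Y_i$ with $i\notin\Gamma$ is big.
The same is true of $\cT_\Gamma$. Consequently, the events
\begin{equation}\label{disjoint}
\cY_\Gamma\cap\cT_{\Gamma'}\cap
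\{Y_i,\ i\in\Gamma,\mbox{ and }\tau_i,\ i\in\Gamma',\mbox{ are all big}\}
\end{equation}
are disjoint for different pairs $(\Gamma,\Gamma')$.
If $|\Gamma|,|\Gamma'|\le2$, then on \eqref{disjoint}
\begin{equation}\label{fluid}
\Bigl|S_n-bn-\sum_{i\in\Gamma,\,i\le n}Y_i\Bigr|
+\Bigl|T_n-\mu n-\sum_{i\in\Gamma',\,i\le n}\tau_i\Bigr|\le C(\eps n+A).
\end{equation}
To absorb these errors we put $n_\pm:=n\pm C_0(\eps n+A)$, where $C_0\ge1$ is a
sufficiently large constant of the same kind as $C$. We assume that
$C_0\eps<1/4$ and write $A_1:=2+C_0(2\eps+A)$.
For non-increasing $\varphi\ge0$,
\begin{equation}\label{sums}
\sum_{r\ge1}\varphi(r_+)\ge(1-C\eps)\int_{A_1}^\infty\varphi(s)ds,\qquad
\sum_{r\ge1}\varphi(r_-)\le(1+C\eps)\int_{-A_1}^\infty\varphi(s)ds.
\end{equation}

\begin{Lemma}\label{lem:lower}
Let $B$ be long-tailed and $v=\alpha\lambda t$. For every small $\eps$ there is
an $h$ such that, for all $x,t\ge h$,
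$$
\P\{M_t>x\}\ge\frac{1-C\eps}{\alpha}I_v(x)+\frac1C D_v(x,h)
+\frac1C\int_{x+h}^{x+\alpha(ct-x)/|b|}\oG(y)dy.
$$
The last term is present only if $c>0$ and its upper limit exceeds the lower one.
\end{Lemma}

\begin{proof}
Put $\zeta_r=Y_r-\alpha r_+$ and consider the following events:

(a) $\cY_{\{r\}}\cap\cT_\emptyset\cap\{\zeta_r>x\}$, where $r_+\le\lambda t$;

(b) $\cY_{\{r,r'\}}\cap\cT_\emptyset\cap
\{\zeta_r>h,\ \zeta_{r'}>h,\ \zeta_r+\zeta_{r'}>x\}$, where $r$ is odd, $r'$ is
even and $r_+,r'_+\le\lambda t$;

(c) $\cY_\emptyset\cap\cT_{\{r\}}\cap\{c\tau_r>x+\alpha r_+\}$, where $c>0$ and
$|b|r_+<ct-x$.

\noindent
They lie in different events \eqref{disjoint}, so they are disjoint.
By \eqref{fluid}, each of them implies $M_t>x$. In (a) the level is exceeded at
time $T_r\le t$, and in (b) at time $T_{\max(r,r')}\le t$.
In (c) we have $T_{r-1}\le\mu r_+<t$, since $|b|=\alpha+c\mu$, and
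$S_{r-1}+c\min(T_r,t)>x$.

By independence and \eqref{sums}, the events (a) have total probability at least
$(1-C\eps)(I_v(x)/\alpha-A_1\oB(x))$, and $A_1\oB(x)\le\eps I_v(x)$ for large $x$
and $t$. In the same way, the events (c) give the last term if $h\ge\alpha A_1$.
The events (b) have total probability at least
$(1-\eps)^2\langle\nu_1,\nu_2\rangle_{x,h}$, where $\nu_1$ and $\nu_2$ are the
sums of the distributions of $\zeta_r$ over the odd and the even $r$ with
$r_+\le\lambda t$. If $h$ is large, then for $y,t\ge h$
$$
\overline\nu_i(y)\ge\frac1{2(1+C_0\eps)}\int_{A_1}^{\lambda t}\oB(y+\alpha s)ds
\ge\frac{I_v(y)}{4\alpha},\quad i=1,2.
$$
Therefore $\langle\nu_1,\nu_2\rangle_{x,h}\ge(4\alpha)^{-2}D_v(x,h)$.
\end{proof}

\begin{Lemma}\label{lem:longtail}
If \eqref{U} holds for each fixed $t$ with $\E N_t>0$, then $B$ is long-tailed.
\end{Lemma}

\begin{proof}
Choose $t$ with $\P\{N_t\ge2\}>0$. For $x>y>0$,
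$$
\P\{N_t\ge2\}\,\oB(y+|c|t)\,\oB(x-y)\le\P\{M_t>x\}\le(1+o(1))\E N_t\,\oB(x).
$$
Thus $\oB(x-y)=O(\oB(x))$ for every $y$. By Helly's theorem, any sequence
$x_n\to\infty$ has a subsequence along which $\oB(x_n+y)/\oB(x_n)\to\psi(y)$ at
all continuity points of a non-increasing function $\psi:\R\to(0,\infty)$.
It suffices to prove that every such $\psi$ is constant.

Let $d$ be the span of $\tau$ if $\tau$ is arithmetic, and let $d=1$ otherwise.
Put $H(s)=\E N_s$ and $\pi(x,s)=\P\{M_s\le x<M_{s+d}\}$. By \eqref{U}, for all
$y\in\R$ and $s\ge0$,
$$
\frac{\alpha\,\pi(x_n+y,s)}{\oB(x_n)}\to
\int_{y+\alpha H(s)}^{y+\alpha H(s+d)}\psi(w)dw.
$$
With $\xi=Y_1+c\tau_1$, the renewal property gives
$$
\pi(x,s)\ge\E\{\pi(x-\xi,s-\tau_1);\ \tau_1\le s,\ M_{\tau_1}\le x\}.
$$
So, by Fatou's lemma,
$$
\int_{y+\alpha H(s)}^{y+\alpha H(s+d)}\psi(w)dw\ge
\E\Bigl\{\int_{y-\xi+\alpha H(s-\tau_1)}^{y-\xi+\alpha H(s+d-\tau_1)}\psi(w)dw;\
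\tau_1\le s\Bigr\}.
$$
Take $y=z-\alpha H(s)$ and let $s\to\infty$ along the multiples of $d$.
By Blackwell's theorem, $H(s+d)-H(s)\to\lambda d$ and
$H(s)-H(s-\tau_1)\to\lambda\tau_1$ a.s. Applying Fatou's lemma again, we get
$$
\phi(z)\ge\E\phi(z-\chi)\quad\mbox{for all }z,\qquad
\phi(z):=\int_z^{z+\alpha\lambda d}\psi(w)dw,\quad
\chi:=\xi+\alpha\lambda\tau_1.
$$
Thus $\phi(-\chi_1-\ldots-\chi_k)$, where the $\chi_i$ are independent copies of
$\chi$, is a positive supermartingale and converges a.s.
Since $\chi$ is non-degenerate and $\E\chi=0$, the sums oscillate between
$-\infty$ and $\infty$. As $\phi$ is monotone, this forces
$\phi(-\infty)=\phi(\infty)$. Hence $\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Necessity.} By Lemma \ref{lem:longtail}, $B$ is long-tailed.
Put $v=\alpha\lambda t$. Since $\E N_t\sim\lambda t$, the uniform relation
\eqref{U} and \eqref{scale} give
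\begin{equation}\label{only.upper}
\P\{M_t>x\}\le(1+o(1))I_v(x)/\alpha\quad\mbox{as }x,t\to\infty.
\end{equation}
Compare this with Lemma \ref{lem:lower}. For every small $\eps$ we obtain $h$ and
$v_0>1$ such that $D_v(x,h)\le C\eps I_v(x)$ for all $v\ge v_0$ and all large $x$.
Increasing $h$, we may assume that $\oB_v(y)\le2(v/v_0)\oB_{v_0}(y)$ for $y\ge h$
and $1\le v\le v_0$. For these $v$,
$$
D_v(x,h)\le4(v/v_0)^2D_{v_0}(x,h)\le C\eps(v/v_0)I_{v_0}(x)\le C\eps I_v(x).
$$
So \eqref{D} holds and $B\in\cS_*$. If $c>0$, choose $t$ from the equation
$\alpha(ct-x)=2|b|x$. The same comparison gives
$\int_{x+h}^{3x}\oG(y)dy\le C\eps I_x(x)$ for all large $x$.
Since $I_x(x)\sim I_{x+h}(x+h)$, this proves \eqref{C}.

{\it Sufficiency.} It is enough to consider bounded $t$ and $t\to\infty$.
For $t\le t_0$ and $x>|c|t_0$,
$$
\sum_{n\ge1}\P\{N_t=n\}\P\{S_n>x+|c|t_0\}\le\P\{M_t>x\}
\le\sum_{n\ge1}\P\{N_t=n\}\overline{B^{*n}}(x-|c|t_0).
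$$
Here $\P\{N_t=n\}\le\P\{\tau\le t\}\P\{T_{n-1}\le t_0\}
\le\E N_t\,e^{t_0}(\E e^{-\tau})^{n-1}$.
By Kesten's bound, both sums are equivalent to $\E N_t\,\oB(x)$ uniformly in
$t\le t_0$. So is the right side of \eqref{U}. Only $B\in\cS$ has been used here.

Now let $x,t\to\infty$. The lower bound is contained in Lemma \ref{lem:lower}.
For the upper bound, fix $\eps\in(0,\alpha)$ and put
$K=\lceil(1+\eps)\lambda t\rceil$. If $n\ge K$, the exponential Chebyshev
inequality gives $\P\{N_t=n\}\le\P\{T_n\le n\mu/(1+\eps)\}\le q^n$ with
$q=q(\eps)<1$. On $\{N_t=n\}$ we then have
$M_t\le\sum_{i\le n}(Y_i^++|c|\mu)$. Hence, by Kesten's bound,
\begin{equation}\label{many}
\P\{M_t>x,\ N_t\ge K\}=O(\oB(x))\quad\mbox{uniformly in }t.
\end{equation}
Put $\theta=c\mu+\eps$ and $\ell=|c|\mu K\ge|c|t$. On $\{N_t<K\}$, write
$X_s=(S_{N_s}+\theta N_s)+(cs-\theta N_s)$. For either sign of $c$ this gives
$M_t\le|\theta|+V+W$, where
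$$
V=\max_{0\le n\le K}(S_n+\theta n),\qquad
W=\max_{0\le n\le K}\sum_{i\le n}(\min(c\tau_i,\ell)-\theta)
$$
are independent. By \eqref{walk.upper},
$\P\{V>y\}\le(1+o(1))I_{\alpha K}(y)/(\alpha-\eps)$.
Summing \eqref{C} over the intervals $[2^ky,2^{k+1}y]$ with $2^ky<\ell$, we get
$$
\int_y^\infty\P\{\min(c\tau,\ell)>w\}dw=o(I_{2\ell}(y))=o(I_{\alpha K}(y))
\quad\mbox{uniformly in }K
$$
if $c>0$, while for $c\le0$ the integral vanishes.
So Lemma \ref{lem:max} applies to $\xi=c\tau-\theta$ with $\kappa'=\eps/2$ and
$\gamma=0$. It gives $\P\{W>y\}=o(I_{\alpha K}(y))$ uniformly in $K$.
By Lemma \ref{lem:criterion} and \eqref{many},
$$
\P\{M_t>x\}\le\frac{1+o(1)}{\alpha-\eps}I_{\alpha K}(x)+O(\oB(x))
\le\frac{1+\eps+o(1)}{\alpha-\eps}I_{\alpha\E N_t}(x).
$$
Letting $\eps\downarrow0$ finishes the proof.
\end{proof}

\section{Asymptotics for heavy-tailed renewal intervals}\label{sec:long}

Let $c>0$. We now drop \eqref{C}. For bounded $t$ we have seen that \eqref{U}
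needs no condition on $G$, so we let $x,t\to\infty$. Put
$$
L=c\tau,\quad m=c\mu,\quad\beta=|b|=\alpha+m,\quad\kappa=\alpha/2,\quad
u=ct,\quad z=ct-x.
$$
For real $s$ define the sets
\begin{align*}
E_1(s)&=\{(y,l):\ y+l>x+\alpha s,\ \ y+u>x+\beta s,\ \ ms\le u,\ \
\min(y,l)>\kappa s\},\\
E_2(s)&=E_1(s)\cap\{(y,l):\ l+ms\le u\},
\end{align*}
and let $Q_i(s)=\P\{(Y,L)\in E_i(s)\}$. These functions do not increase in $s$.
Put $\Lambda=\Lambda_B+\Lambda_G+J$, where
$$
\Lambda_B=\int_0^{\lambda t}\!\oB(x+\alpha s)ds,\quad
\Lambda_G=\int_0^{z^+/\beta}\!\oG(x+\alpha s)ds,\quad
J=\int_0^{\lambda t}\!s(Q_1(s)+Q_2(s))ds.
$$
The three terms correspond to a big jump, to a long interval, and to both.
In $J$, the later of the two occurs after $s$ ordinary cycles, and the factor $s$
counts the positions of the earlier one. The jump comes first in $Q_1$.
In $Q_2$ the interval comes first, and so has to end in time.

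\begin{Theorem}\label{thm:long}
Let $c>0$, $B\in\cS_*$ and $G\in\cS_*$, and let $x,t\to\infty$.

{\rm(i)} If $|ct-x|\to\infty$ or $\E(Y^+)^2=\infty$, then
$\P\{M_t>x\}\sim\Lambda$.

{\rm(ii)} If $z=ct-x$ stays bounded and $\E(Y^+)^2<\infty$, then
$$
\P\{M_t>x\}\sim\Lambda+\rho(z)\oG(x),
$$
where
$$
\rho(z)=\sum_{n\ge0}\P\{S_n>-z\}-\frac{z^+}\beta
-\int_0^\infty s\,\oB(\max(\beta s-z,\kappa s))ds.
$$
\end{Theorem}

The series converges because $b<0$ and $\E(Y^+)^2<\infty$; see Janson (1986,
Theorem 1). Every sequence of pairs $(x,t)$ with $x\to\infty$ has a subsequence
that falls under (i), (ii) or the case of bounded $t$.
Thus all horizons are covered. We do not treat distributions $G$ that neither
satisfy \eqref{C} nor belong to $\cS_*$.

Without a comparison between $B$ and $G$, Korshunov (2018) considered only the
infinite horizon. For regularly varying tails, the effect of a long renewal
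interval, alone or together with a big jump, was studied by Borovkov and Borovkov
(2005; 2008, Ch.~16). Theorem \ref{thm:long} needs no regular variation, and it
covers, for instance, lognormal and Weibull tails.

The term $J$ cannot be omitted. Suppose that $x\oB(x)=o(\oG(x))$ and that
$x-ct\to\infty$ slowly enough. Then $\Lambda_G=0$, while $\Lambda_B$ is negligible
in comparison with $J\ge\oG(x+\alpha)\oB(x-ct+\beta)/2$.

\begin{proof}
Write $L_i=c\tau_i$, $R_n=cT_n$ and $\widehat L=\min(L,u)$.
We have $M_t>x$ if and only if there is a {\it crossing at step} $n$ for some
$n\ge0$, meaning that
\begin{equation}\label{cross}
S_n+R_{n+1}>x,\qquad S_n+u>x,\qquad R_n\le u.
\end{equation}
All bounds below hold for sufficiently large $x$ and $t$.

{\it Step 1: local terms.} Fix $h\ge0$. We claim that for every $\delta>0$ there
is a $y_0$ such that
\begin{equation}\label{local1}
\P\{Y+\widehat L>x-h,\ Y>y_0\}\le\delta\Lambda.
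\end{equation}
Given $N$, choose $y_0>\kappa N$ with $\oB(y)\le2\oB(y+h+\beta N)$ for all
$y\ge y_0$. Conditioning on $L$, and then separating the case $L\le\kappa N$, we
bound the left side of \eqref{local1} by
$$
2\P\{Y+\widehat L>x+\beta N,\ Y>y_0\}\le2Q_1(N)+2\oB(x)\le4J/N^2+o(\Lambda_B).
$$
This proves the claim. Next,
\begin{equation}\label{local2}
\oG(x)\I\{z>-h\}\mbox{ and }\P\{Y+\widehat L>x-h\}
\mbox{ are }O(\Lambda),\mbox{ and }o(\Lambda)\mbox{ in case (i)}.
\end{equation}
Indeed, if $z>-h$, then for every fixed $N$
$$
J\ge\int_0^Ns\,\oB(\beta s+h)\oG(x+\alpha s)ds
\sim\oG(x)\int_0^Ns\,\oB(\beta s+h)ds.
$$
The last integral is unbounded in $N$ if $\E(Y^+)^2=\infty$.
Also, $\oG(x)=o(\Lambda_G)$ if $z\to\infty$. This settles the first quantity in
\eqref{local2}. The second is at most
$\delta\Lambda+\oG(x-h-y_0)\I\{z>-h-y_0\}$, by \eqref{local1}.

Put $K=\lceil2\lambda t\rceil$. By \eqref{scale} and \eqref{local2},
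\begin{equation}\label{singles}
\sum_{r=0}^K\oB(x+\kappa r/2)+\sum_{r\ge0}\P\{\widehat L>x+\kappa r/2\}
\le C\Lambda.
\end{equation}

{\it Step 2: at most one big value of each kind.}
Let $\cY$ and $\cT$ be the unions of the events $\cY_\Gamma$ and $\cT_\Gamma$,
respectively, over $|\Gamma|\le1$. We show that, if $A$ is large enough,
\begin{equation}\label{reduction}
\P\{M_t>x,\ \cY^c\cup\cT^c\}\le C\eps\Lambda.
\end{equation}
Let $\theta=m+\kappa$. The walks $S_n+\theta n$ and $R_n-\theta n$ both have
drift $-\kappa$. Denote their maxima over $0\le n\le k$ by $V_k$ and $V'_k$.
The disjoint events $\cY_{\{r\}}\cap\{Y_r>y+\kappa r_+\}$, $r\le k$, imply
$V_k>y$. Their total probability is at least
$(1-C\eps-o(1))I_{\kappa k}(y)/\kappa$, uniformly in $k\ge1$.
Comparing this with \eqref{walk.upper}, we obtain
\begin{equation}\label{SBJ}
\P\{V_k>y-\theta\}\le CI_{\kappa k}(y),\qquad
\P\{V_k>y-\theta,\ \cY^c\}\le C\eps I_{\kappa k}(y)
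\end{equation}
for all $k\ge1$ and all large $y$. The first bound extends to all $y\ge0$ with a
larger $C$. The second does so with a larger $A$, because $\cY$ grows with $A$
and $\P\{\cY^c\}\to0$. The same bounds hold for $V'_k$ and $\cT$, with $G$ in
place of $B$.

As in \eqref{many}, $\P\{M_t>x,N_t\ge K\}=O(\oB(x))=o(\Lambda)$.
On $\{N_t<K\}$ we have $M_t\le V_K+W$, where
$$
W=\sup_{n\ge0}(\min(R_{n+1},u)-\theta n)\le u
$$
is independent of $V_K$. For $0\le y<u$, the event $W>y$ implies
$V'_k>y-\theta$ with $k=\lceil(u-y)/\theta\rceil$, and $y+\kappa(k-1)<u$.
Define measures $\nu$ and $\nu'$ on $[0,\infty)$, each with a unit atom at $0$, by
$$
\overline\nu(y)=\sum_{r=0}^K\oB(y+\kappa r),\qquad
\overline{\nu'}(y)=\sum_{r\ge0}\P\{\widehat L>y+\kappa r\},\qquad y\ge0.
$$
By \eqref{SBJ}, $\P\{V_K>y\}\le C\overline\nu(y)$ and
$\P\{V_K>y,\cY^c\}\le C\eps\overline\nu(y)$ for all real $y$.
The same is true of $W$, $\cT$ and $\nu'$. By independence,
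$$
\P\{V_K+W>x,\ \cY^c\cup\cT^c\}\le C\eps\,\overline{\nu*\nu'}(x).
$$
It remains to check that $\overline{\nu*\nu'}(x)\le C\Lambda$. This tail equals
$$
\overline\nu(x)+\overline{\nu'}(x)+\sum_{r=0}^K\sum_{r'\ge0}
\P\{Y>\kappa r,\ \widehat L>\kappa r',\ Y+\widehat L>x+\kappa(r+r')\}.
$$
The first two terms are bounded in \eqref{singles}. In the double sum only the
terms with $s:=\max(r,r')\le Ct$ are non-zero. Choose a constant
$\omega\in(0,\kappa/\beta]$ such that $\omega s\le\lambda t$ for all these $s$.
There are three possibilities. If $L\le\kappa s/2$, then $Y>x+\kappa r/2$ and
$L>\kappa r'$. If $Y\le\kappa s/2$, then $\widehat L>x+\kappa r'/2$ and
$Y>\kappa r$. These two contribute at most $C\Lambda$, by \eqref{singles} and the
finiteness of the means. Otherwise $(Y,L)\in E_1(\omega s)$, and
$$
\sum_{s\ge0}(2s+1)Q_1(\omega s)\le C(J+Q_1(0))\le C\Lambda
$$
by \eqref{local2}. This proves \eqref{reduction}.

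{\it Step 3: upper bound.} Fix an integer $N\ge A_1/\eps$.
For $s\ge N$ we then have $|s_\pm-s|\le(C_0+1)\eps s\le s/2$.
Let $\Lambda^{(N)}$ denote $\Lambda$ with the integrals in $\Lambda_G$ and $J$
restricted to $s>N$.

On $\cY\cap\cT$ there is at most one big jump $Y_r$ and at most one big interval
$\tau_{r'}$. With $\Gamma$ and $\Gamma'$ the sets of big indices, \eqref{fluid}
still bounds $S_n$ from above and $T_n$ from both sides.
Given a crossing at step $n$, say that the big jump is {\it involved} if
$r\le n$, and that the big interval is {\it involved} if $r'\le n+1$.
Let $Y^*$ and $L^*$ be $Y_r$ and $L_{r'}$ when involved, and zero otherwise.
Let $s\le n+1$ be the largest involved index, or $0$ if there is none.
Then \eqref{cross} implies
\begin{equation}\label{involved}
Y^*+L^*>x+\alpha s_-,\qquad Y^*+u>x+\beta s_-,\qquad
L^*\I\{r'\le n\}+ms_-\le u.
\end{equation}
For large $x$ something must be involved.
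If only the jump is, then $Y_r>x+\alpha r_-$ and $r_-\le\lambda t$.
By \eqref{sums} this has probability at most $(1+C\eps)\Lambda_B$.

Let $\cF\subset\cY\cap\cT$ be the event that some crossing involves the big
interval and has $s\le N$. Suppose now that $s>N$.
If only the interval is involved, then $L_s>x+\alpha s_-$ and $\beta s_-<z$.
This has probability at most
$$
(1+C\eps)\int_{N/2}^\infty\oG(x+\alpha w)\I\{\beta w<z\}dw.
$$
If both are involved, there are again three possibilities.
If $L_{r'}\le\kappa s_-$, then $Y_r>x+\kappa r/2$, $r\le K$, and $\tau_{r'}$ is
big. If $Y_r\le\kappa s_-$, then $\min(L_{r'},u)>x+\kappa r'/2$ and $Y_r$ is big.
By \eqref{A} and \eqref{singles}, these two have probability at most
$C\eps\Lambda$. Otherwise $(Y_r,L_{r'})$ lies in $E_1(s_-)$, and in $E_2(s_-)$ if
$r'\le r$. For a given $s$ there are $s-1$ pairs with $r<r'$ and $s$ pairs with
$r'\le r$. So this possibility has probability at most
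$$
\sum_{s>N}s(Q_1(s_-)+Q_2(s_-))\le(1+C\eps)\int_{N/2}^\infty w(Q_1(w)+Q_2(w))dw.
$$
Together with \eqref{reduction}, these estimates give
\begin{equation}\label{upper}
\P\{M_t>x\}\le\Lambda^{(N/2)}+\P\{\cF\}+C\eps\Lambda.
\end{equation}

{\it Step 4: lower bound.} Take the events (a) from the proof of Lemma
\ref{lem:lower}, the events (c) with $r>N$, and, for $s=\max(r,r')>N$, the events
$$
\cY_{\{r\}}\cap\cT_{\{r'\}}\cap\{(Y_r,L_{r'})\in E_i(s_+)\},
$$
where $i=1$ if $r<r'$ and $i=2$ if $r'\le r$. By \eqref{fluid}, the last events
produce a crossing at step $s-1$ if $i=1$, and at step $s$ if $i=2$.
All the listed events lie in different events \eqref{disjoint}.
Adding their probabilities, we get
\begin{equation}\label{lower}
\P\{M_t>x\}\ge\Lambda^{(2N)}-C\eps\Lambda.
\end{equation}

{\it Step 5: case} (i). By \eqref{involved}, with $h=\beta A_1$,
$$
\P\{\cF\}\le N\P\{\widehat L>x-h\}+N^2\P\{Y+\widehat L>x-h\}.
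$$
Moreover, $\Lambda-\Lambda^{(2N)}\le2N\oG(x)\I\{z>0\}+4N^2Q_1(0)$.
Both bounds are $o(\Lambda)$ by \eqref{local2}.
So (i) follows from \eqref{upper} and \eqref{lower} as $\eps\downarrow0$.

{\it Step 6: case} (ii). Let $|z|\le z_0$ and $U(z)=\sum_{n\ge0}\P\{S_n>-z\}$.
Constants may now depend on $z_0$. We use that $\oG(x)=O(\Lambda)$ and that
$\P\{|L-x|\le w\}=o(\oG(x))$ for each fixed $w$.

By \eqref{local1}, the part of $\cF$ where an involved jump exceeds $y_0$ has
probability at most $\eps\Lambda$ if $y_0$ is large. On the rest of $\cF$ we have
$L_{r'}>x-h-y_0$. Hence $L_{r'}>u$ there, except on an event of probability
$o(\oG(x))$. In that case \eqref{cross} forces $n=r'-1$ and $S_{r'-1}>-z$.
Therefore
$$
\P\{\cF\}\le U(z)\oG(x)+2\eps\Lambda.
$$
In Step 4 we may add the events
$\cY_\emptyset\cap\cT_{\{r'\}}\cap\{L_{r'}>u,\ S_{r'-1}>-z\}$, $r'\le N$.
They are disjoint from the others, and each gives a crossing at step $r'-1$.
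Their total probability is at least
$$
(1-\eps)\oG(u)\Bigl(U(z)-\sum_{n\ge N}\P\{S_n>-z_0\}
-\sum_{n\ge0}\min(\eps,\P\{S_n>-z_0\})\Bigr).
$$
Both sums tend to $0$ as $\eps\downarrow0$, since $N\ge1/\eps$ and
$U(z_0)<\infty$.

Finally, fix $N'>z_0/\beta$ and let $0\le s\le N'$. By \eqref{local1}, the values
$Y>y_0$ contribute to $Q_i(s)$ an arbitrarily small multiple of $\Lambda$.
For $Y\le y_0$ we may, as above, assume that $L>u+z_0+\alpha N'$.
Then $(Y,L)\notin E_2(s)$, and $(Y,L)\in E_1(s)$ exactly when
$Y>\max(\beta s-z,\kappa s)$. Consequently,
$$
\Lambda-\Lambda^{(N')}=\oG(x)\Bigl(\frac{z^+}\beta
+\int_0^{N'}s\,\oB(\max(\beta s-z,\kappa s))ds\Bigr)+o(\Lambda).
$$
The integral converges as $N'\to\infty$, uniformly in $|z|\le z_0$.
Take $N'=N/2$ in \eqref{upper} and $N'=2N$ in the improved bound \eqref{lower},
and let $\eps\downarrow0$. We obtain
$\P\{M_t>x\}=\Lambda+\rho(z)\oG(x)+o(\Lambda)$.
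Since $U(z)\ge U(-z_0)>0$, the last display also shows that
$\Lambda+\rho(z)\oG(x)\ge\Lambda/C$. This proves (ii).
\end{proof}

\section{Criterion for L\'evy process}\label{sec:Levy}

In this section $X_t$ is a L\'evy process with $X_0=0$, and
$M_t=\sup_{s\le t}X_s$. The distribution $F$ of $X_1$ is supposed to have
$\oF(x)>0$ for all $x$.

\begin{Theorem}\label{thm:Levy}
Let $a=\E X_1$ be finite and negative. The relation
\begin{equation}\label{UL}
\P\{M_t>x\}\sim\frac1{|a|}\int_x^{x+|a|t}\oF(y)dy\quad\mbox{as }x\to\infty
\end{equation}
holds uniformly in $t>0$ if and only if the distribution of $X_1^+$ belongs to
$\cS_*$.
\end{Theorem}

Korshunov (2018) proved \eqref{UL} for the class $\cS^*$. By conditioning,
Theorem \ref{thm:Levy} extends to all positive horizons independent of the
process. For the class $\cS^*$, Foss et al. (2024) allowed stopping times too.
The converse of Foss and Zachary (2003) and Theorem \ref{thm:examples}(i) show
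that, already for random walks, stopping times require a strictly smaller class
than deterministic times do.

We shall use the following result of Embrechts et al. (1979), extended to the
whole line by Pakes (2004): if $X_1^+$ is subexponential, then the L\'evy measure
$\Pi$ satisfies $\overline\Pi(x)\sim\oF(x)$. The first passage argument below is
of the kind used by Willekens (1987).

\begin{proof}
The process $X_{[t]}$ is a compound renewal process with $\tau=1$ and $c=0$.
Its maximum $\widetilde M_t$ does not exceed $M_t$.

Suppose that \eqref{UL} holds uniformly. Taking $t=1$, we get
$$
\oF(x)\le\P\{M_1>x\}\le(1+o(1))\frac{\oF(x)+\oF(x+|a|/2)}2,
$$
so $X_1^+$ is long-tailed. In addition, $\widetilde M_t$ satisfies
\eqref{only.upper}. The necessity proof in Theorem \ref{thm:main} used only these
two facts, and therefore $X_1^+$ has a distribution in $\cS_*$.

Conversely, let this distribution be in $\cS_*$. Put
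$p(n,A)=\P\{\sup_{s\le n}|X_s|<A\}$, so that $p(n,A)\to1$ as $A\to\infty$.
The strong Markov property at the first passage time over $x$ gives
$$
\P\{\widetilde M_t>x\}\le\P\{M_t>x\}\le\P\{\widetilde M_{t+1}>x-A\}/p(1,A).
$$
By Theorem \ref{thm:main}, this proves \eqref{UL} as $x,t\to\infty$.
It also shows that $\P\{M_n>x\}\le(n+1+o(1))\oF(x)$ for each fixed $n$.

It remains to prove that $\P\{M_t>x\}\sim t\oF(x)$ uniformly in $t\le t_0$.
Take $n>t_0$ and $x>2A$. For $0\le j<[n/t]$, the events
$$
\Bigl\{\sup_{s\le jt}|X_s|<A,\ \ \sup_{s\le t}(X_{jt+s}-X_{jt})>x\Bigr\}
$$
are disjoint, and each implies $M_n>x-A$. Hence
$$
\P\{M_t>x\}\le\frac{\P\{M_n>x-A\}}{[n/t]\,p(n,A)}
\le\frac{n+1+o(1)}{(n-t_0)p(n,A)}\,t\oF(x).
$$
Letting $A\to\infty$ and then $n\to\infty$ gives the upper bound.
Next, there is at most one time $s\le t$ at which $\sup_{w<s}|X_w|<A$ and
$X_s-X_{s-}>x+A$, and if there is one then $M_t>x$.
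By the compensation formula,
$$
\P\{M_t>x\}\ge t\,\overline\Pi(x+A)\,p(t_0,A)\sim p(t_0,A)\,t\oF(x).
$$
Letting $A\to\infty$ gives the lower bound.
\end{proof}

\section{Examples}\label{sec:examples}

We have $\cS^*\subset\cS_*\subset\{B:B\in\cS,\ B_\infty\in\cS\}$.
Denisov et al. (2004) showed that the first and the last of these classes differ.
The first inclusion is sometimes quoted as strict, for instance by Passalidis
(2025), but we know of no earlier example that shows this.
In fact both inclusions are strict. Like those of Denisov et al., our examples
are built by prescribing the hazard rate on a sequence of intervals.

\begin{Theorem}\label{thm:examples}
{\rm(i)} There is a $B\in\cS_*\setminus\cS^*$ with all moments finite.
For this $B$ there is a distribution $G$ on $(0,\infty)$ that satisfies \eqref{C}
although $\limsup\oG(x)/\oB(x)=\infty$.

{\rm(ii)} There is a $B\notin\cS_*$ with finite mean such that $B\in\cS$ and
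$B_\infty\in\cS$.
\end{Theorem}

For the distribution in (ii), the relation \eqref{walk} holds for each fixed
$n\le\infty$, but not uniformly.

\begin{proof}
Given sequences $w_n\downarrow0$ and $x_n\uparrow\infty$, put
$$
d_n=2x_{n-1},\quad\Delta_n=d_n\log(w_n/w_{n+1}),\quad y_n=x_n+\Delta_n,\quad
\delta_n=w_n^2/w_{n+1}.
$$
In both examples $d_n\le\Delta_n\le x_n/8$ for large $n$, and only such $n$ are
considered. Define the tail of $B$ for large $x$ by
$$
x\oB(x)=\begin{cases}
w_n,& y_{n-1}\le x\le x_n,\\
w_ne^{-(x-x_n)/d_n},& x_n\le x\le y_n.
\end{cases}
$$
The mean is finite if $\sum w_n\log(x_n/x_{n-1})<\infty$, which will be the case.
On $[d_n,\infty)$ we have $y\oB(y)\le w_n$, and the hazard rate is at most
$2/d_n$. In particular, $B$ is long-tailed.
For $2d_n\le x<2d_{n+1}$ it follows that
\begin{equation}\label{ex}
\oB(x'-y)\le e^2\oB(x')\ \mbox{ if }x'\ge x,\ y\le d_n,\qquad
\oB(x/2)\le4\frac{w_n}{w_{n+1}}\oB(2x).
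\end{equation}

(i) Take $w_n=e^{-2^n}/n$ and $x_n=e^{n^3}$. Then all moments are finite,
$\delta_n\sim1/n$, and $\log(x_n/\Delta_n)\sim3n^2$.
Let $2d_n\le x<2d_{n+1}$, let $h$ be large, and put $v'=\min(v,x)$. We have
$$
D_v(x,h)\le2\int_h^{x/2}I_v(x-y)B_v(dy)+I_v(x/2)^2.
$$
By \eqref{ex}, the integral over $(h,d_n]$ is at most $e^2I_\infty(h)I_v(x)$.
For the other terms we use the inequalities
$$
I_v(x-y)\le I_v(x)+\min(y,v)\oB(x/2)\ \mbox{ for }y\le x/2,\qquad
I_v(x)\ge v'\oB(2x).
$$
The density of $B_v$ is at most $\oB(y)\le w_n/y$ for $y\ge d_n$, and
$\oB_v(\max(v,d_n))\le w_n$. Splitting the range at $y=v$, we get
$\int_{d_n}^{x/2}\min(y,v)B_v(dy)\le2w_nv'$. Hence, by \eqref{ex},
$$
\int_{d_n}^{x/2}I_v(x-y)B_v(dy)\le(I_\infty(d_n)+8\delta_n)I_v(x).
$$
Since $v'\oB(x/2)\le2w_n$, we also have
$$
I_v(x/2)^2\le2I_v(x)^2+2(v'\oB(x/2))^2\le(2I_\infty(x)+16\delta_n)I_v(x).
$$
As $\delta_n\to0$, the condition \eqref{D} holds and $B\in\cS_*$.

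On the other hand, for $\Delta_n\le y\le x_n/2$ we have $\oB(y)=w_n/y$ and
$\oB(y_n-y)\ge w_n/y_n$, whereas $\oB(y_n)=w_{n+1}/y_n$. Therefore
$$
\frac1{\oB(y_n)}\int_0^{y_n}\oB(y_n-y)\oB(y)dy
\ge\delta_n\log\frac{x_n}{2\Delta_n}\to\infty,
$$
and $B\notin\cS^*$.

Let $G$ put mass $p_n=nw_{n+1}/x_n$ at $y_n$ for all large $n$, and the remaining
mass at $1$. Then $G$ has a finite mean and $\oG(y_n-1)/\oB(y_n-1)\to\infty$.
For $y_{n-1}\le x<y_n$ and $l=\min(x,(x_n-x)^+)$,
$$
\int_x^{2x}\oG(y)dy\le p_nl+p_n\Delta_n+2p_{n+1}y_n,\qquad
\int_x^{2x}\oB(y)dy\ge\max\Bigl(\frac{w_nl}{x_n},\ w_{n+1}\log2\Bigr).
$$
Since $p_n=o(w_n/x_n)$ and $p_n\Delta_n+p_{n+1}y_n=o(w_{n+1})$, the condition
\eqref{C} follows.

(ii) Take $w_n=e^{-2^n}$ and $x_{n+1}=x_ne^{1/w_n}$, so that $\delta_n=1$.
For $x=3x_n/2$ and $v=x_n/4$,
$$
D_v(x,h)\ge I_v(x/2)^2\ge w_n^2/16,\qquad I_v(x)\le w_{n+1}/6.
$$
Thus \eqref{D} fails. Now let $2d_n\le x<2d_{n+1}$. By \eqref{ex},
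$$
\langle B,B\rangle_{x,h}\le2e^2\oB(h)\oB(x)+3\oB(d_n)\oB(x/2)
\le(2e^2\oB(h)+12/d_n)\oB(x).
$$
As $B$ is long-tailed, this gives $B\in\cS$. Finally,
$$
\int_{x/2}^x\oB(y)dy\le w_n,\qquad
I_\infty(x)\ge w_{n+1}\log\frac{x_{n+1}}{4x_n}\sim w_n.
$$
So $B_\infty$ is long-tailed and $I_\infty(x/2)=O(I_\infty(x))$, which implies
$B_\infty\in\cS$; see Foss et al. (2013, Ch.~3).
\end{proof}

\section{Application to ruin probabilities}\label{sec:risk}

Consider the renewal risk model with initial capital $x$, premium rate $p$, and
claims $Y_i\ge0$ arriving at the times $T_i$. Let the claim distribution $B$ have
mean $b$ and unbounded support. The probability of ruin by time $t$ is
$\psi(x,t)=\P\{M_t>x\}$, where $X_t=S_{N_t}-pt$. Here $c=-p<0$, so \eqref{C}
holds automatically, and Theorem \ref{thm:main} takes the following form.

\begin{Corollary}
Let $p>b\lambda$. The approximation
$$
\psi(x,t)\sim\frac\lambda{p-b\lambda}\int_x^{x+(p/\lambda-b)\E N_t}\oB(y)dy
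\quad\mbox{as }x\to\infty
$$
is uniform in all $t$ with $\E N_t>0$ if and only if $B\in\cS_*$.
In particular, whether it is uniform depends neither on the premium rate nor on
the distribution of the times between claims.
\end{Corollary}

\section*{\centering\small References}

\begin{enumerate}\small\itemsep=0pt

\item Borovkov, A. A. and Borovkov, K. A. (2005).
Large deviations probabilities for generalized renewal processes with regularly
varying jump distributions. {\it Mat. Trudy} {\bf 8}(2), 69--136.

\item Borovkov, A. A. and Borovkov, K. A. (2008).
{\it Asymptotic Analysis of Random Walks. Heavy-Tailed Distributions}.
Cambridge Univ. Press.

\item Denisov, D., Foss, S. and Korshunov, D. (2004).
Tail asymptotics for the supremum of a random walk when the mean is not finite.
{\it Queueing Syst.} {\bf 46}, 15--33.

\item Embrechts, P., Goldie, C. and Veraverbeke, N. (1979).
Subexponentiality and infinite divisibility.
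{\it Z. Wahrsch. verw. Gebiete} {\bf 49}, 335--347.

\item Foss, S., Korshunov, D. and Palmowski, Z. (2024).
Maxima over random time intervals for heavy-tailed compound renewal and L\'evy
processes. {\it Stoch. Proc. Appl.} {\bf 176}; arXiv:2303.17315.

\item Foss, S., Korshunov, D. and Zachary, S. (2013).
{\it An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd edn.
Springer, New York.

\item Foss, S. and Zachary, S. (2003).
The maximum on a random time interval of a random walk with long-tailed
increments and negative drift. {\it Ann. Appl. Probab.} {\bf 13}, 37--53.

\item Janson, S. (1986).
Moments for first-passage and last-exit times, the minimum, and related
quantities for random walks with positive drift.
{\it Adv. Appl. Probab.} {\bf 18}, 865--879.

\item Kl\"uppelberg, C. (1988).
Subexponential distributions and integrated tails.
{\it J. Appl. Probab.} {\bf 25}, 132--141.

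\item Korshunov, D. (1997).
On distribution tail of the maximum of a random walk.
{\it Stoch. Proc. Appl.} {\bf 72}, 97--103.

\item Korshunov, D. (2002).
Large-deviation probabilities for maxima of sums of independent random variables
with negative mean and subexponential distribution.
{\it Theory Probab. Appl.} {\bf 46}, 355--366.

\item Korshunov, D. (2018).
On subexponential tails for the maxima of negatively driven compound renewal and
L\'evy processes. {\it Stoch. Proc. Appl.} {\bf 128}, 1316--1332;
arXiv:1608.09004.

\item Leipus, R. and \v Siaulys, J. (2007).
Asymptotic behaviour of the finite-time ruin probability under subexponential
claim sizes. {\it Insurance Math. Econom.} {\bf 40}, 498--508.

\item Pakes, A. G. (2004).
Convolution equivalence and infinite divisibility.
{\it J. Appl. Probab.} {\bf 41}, 407--424.

\item Passalidis, C. D. (2025).
Multivariate strong subexponential distributions: properties and applications.
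arXiv:2503.22267.

\item Wang, Y., Cui, Z., Wang, K. and Ma, X. (2012).
Uniform asymptotics of the finite-time ruin probability for all times.
{\it J. Math. Anal. Appl.} {\bf 390}, 208--223.

\item Willekens, E. (1987).
On the supremum of an infinitely divisible process.
{\it Stoch. Proc. Appl.} {\bf 26}, 173--175.

\item Zachary, S. (2004).
A note on Veraverbeke's theorem. {\it Queueing Syst.} {\bf 46}, 9--14.

\end{enumerate}

\end{document}
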